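# Near-Optimal Pricing of Many Items with Limited Flexibility

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller with limited stock does best by revising her prices after every buyer, but frequent revisions are costly and can be seen as unfair. For one item and i.i.d. buyers, a few prices are known to recover almost the full guarantee of dynamic pricing. We show that a bounded number of revisions suffices for any number of items, on every instance. For i.i.d. unit-demand buyers with arbitrarily correlated item values, a seller who posts $O(\varepsilon^{-10}\log^4(1/\varepsilon))$ price vectors obtains a $1-\varepsilon$ fraction of the optimal online welfare. The bound does not depend on the number of items, the number of buyers or the distribution, and it needs no large supply. Hence every prophet inequality for edge-weighted i.i.d. matching is attained, up to $\varepsilon$, with constantly many price changes. It also follows that approximating the optimal online welfare lies in the class AM, whereas it is PSPACE-hard for non-identical buyers. We show that two items already require $\Omega(1/\varepsilon)$ price vectors, and that no constant number suffices for graphic matroids. The proof simulates a near-optimal policy in a virtual market whose randomness is collected in advance from real buyers.

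## 1 Introduction

Good prices respond to the remaining stock and the remaining time. In practice sellers revise them rarely, because each change has an operating cost and buyers who notice it may feel badly treated [21]. How many price changes does a seller need?

Perez-Salazar, Singh and Toriello [20] studied this question for one item and $n$ buyers with independent and identically distributed (i.i.d.) values. Their benchmark is the *prophet*, who sees all values in advance. One price guarantees a $1-1/e$ fraction of the prophet's value, and fully dynamic prices guarantee about $0.745$ [7, 15]. They showed that two prices give $0.708$, that five give $0.736$, and that the guarantee tends to $0.745$ as the number of prices grows. They closed by calling for a study of limited flexibility under multi-unit and combinatorial constraints.

With one item the seller has nothing to react to. A policy is a price path, and limiting flexibility means replacing that path by a step function. With $m$ items, the optimal prices depend on which of the $2^m$ subsets is still in stock, and one sale can change all of them. A seller who revises her prices far fewer than $m$ times must let many sales pass without reacting. Meanwhile, buyers whose favorite item has sold out move to other items, in ways she cannot control. One might expect the number of revisions to grow with the size of the market. We prove that it does not.

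### 1.1 Problem Formulation and Summary of Contributions

There are $m$ items and $n$ buyers, who arrive one at a time. Identical units count as separate items, each with its own price. Each buyer wants at most one item and has a *type* $v\in\mathbb R_+^m$, the vector of his values. Types are drawn independently from a known distribution $\mathcal D$ with finite mean. The coordinates of $v$ may be arbitrarily correlated.

As in [20], we take $\mathcal D$ to be *continuous*. Here this means that no $v_j$ has an atom in $(0,\infty)$, and no difference $v_i-v_j$ with $i\ne j$ has an atom on the event $\{v_i,v_j>0\}$. Adding arbitrarily small independent noise to the positive values achieves this, and acts as random tie-breaking.

An *online algorithm* sees each buyer's type and irrevocably gives him at most one unsold item. Its *welfare* is the total value of the assignments. Let $\mathrm{OPT}_n$ be the largest expected welfare of an online algorithm.

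A *$k$-dynamic policy* splits the buyers, in advance, into at most $k$ consecutive windows. At the start of each window it posts prices $p\in[0,\infty]^m$, which depend only on the window and the set of unsold items. The prices stay fixed during the window. Each buyer takes the available item with the largest surplus $v_j-p_j$, if that surplus is positive. Let $\mathrm{OPT}_{n,k}$ be the largest expected welfare of such a policy.

Pricing each item at its marginal value in the dynamic program shows that $\mathrm{OPT}_{n,n}=\mathrm{OPT}_n$. Our goal is to understand $\mathrm{OPT}_{n,k}$ when $k$ is a constant.

**Summary of Contributions.** We show that $\mathrm{OPT}_{n,k}/\mathrm{OPT}_n$ tends to $1$ at a polynomial rate in $k$, uniformly over all markets. The comparison is with the optimal online algorithm on the same instance, so it transfers every competitive guarantee. We derive a consequence for the complexity of online matching. We also show that a polynomial rate is the best possible, and that the result fails under matroid constraints.

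### 1.2 Technical Results

**Theorem 1 (Near-Optimality of Few Prices).** *There is an absolute constant $c_1$ such that, for all $\varepsilon\in(0,1/2]$, all $m$ and $n$, and every continuous $\mathcal D$,*
$$\mathrm{OPT}_{n,k}\ge(1-\varepsilon)\,\mathrm{OPT}_n\qquad\text{whenever }k\ge c_1\,\varepsilon^{-10}\log^4(1/\varepsilon).$$

The proof runs a near-optimal policy in a virtual market and lets the real market follow it. Each item has an exponential clock, and it is sold virtually when its accumulated sale rate reaches the clock. If all rates are bounded, the next window of the virtual market depends on only a short stretch of each clock. The seller keeps that stretch known in advance. She replenishes it from real arrivals, by posting prices that reproduce the virtual rates.

Two obstacles remain. First, the optimal policy may use unbounded rates. We remove these by postponing fast sales through a queue. Second, real buyers substitute when their first choice sells out. We keep such sales rare through the prices, and harmless through a small random reserve of items.

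Theorem 1 turns any prophet inequality for this market into one with limited flexibility. For Poisson arrivals, the large-$n$ limit of our model, Feldman and Molina [12] place the optimal ratio between $0.7004$ and $0.7014$. Thus, for large $n$, a fixed number of price vectors guarantees $0.70$ for any number of items. A single vector guarantees only $1-1/e$ [8].

The theorem also separates i.i.d. buyers from non-identical ones computationally. For non-identical buyers in a known order, approximating the optimal online welfare within some constant factor is PSPACE-hard [19].

**Corollary 2 (Complexity).** *Fix $\varepsilon\in(0,1)$. The input is $n$ in unary, an explicitly listed rational distribution $\mathcal D$ with finite support, and a rational $T>0$. The promise problem of distinguishing $\mathrm{OPT}_n\ge T$ from $\mathrm{OPT}_n\le(1-\varepsilon)T$ is in AM. In particular, it is not PSPACE-hard unless PSPACE equals the polynomial hierarchy.*

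The next result shows that the dependence on $1/\varepsilon$ must be polynomial.

**Theorem 3 (Lower Bound).** *There is a constant $c_2>0$ such that, for every $k$, some instance with two items has $\mathrm{OPT}_{n,k}\le(1-c_2/k)\,\mathrm{OPT}_n$.*

The i.i.d. assumption is needed. Take a one-item instance with non-identical buyers on which a fixed price is suboptimal, and run $m$ copies of it in sequence. All but $k$ copies face a fixed price, so a constant fraction is lost unless $k=\Omega(m)$.

The matching structure is needed as well. In the *graphic* version of the model, each buyer wants one edge of a graph, prices are posted per edge, and the edges sold must be distinct and form a forest.

**Theorem 4 (Graphic Matroids).** *If $k\le\sqrt r/100$, there is a graphic instance with $r+2$ vertices and i.i.d. buyers for which $\mathrm{OPT}_{n,k}\le0.9\,\mathrm{OPT}_n$.*

### 1.3 Organization

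Section 2 reviews related work. Section 3 reduces Theorem 1 to a market with Poisson arrivals. Section 4 shows that bounded sale rates suffice, and Section 5 simulates a bounded-rate policy with posted prices. Section 6 proves Theorems 3 and 4. Appendix A proves Corollary 2.

## 2 Related Work

The closest work is [20], which treats one item and worst-case ratios against the prophet. Li, Wu and Wu [17] study few thresholds for one item under limited access to the distribution. With many items, static prices guarantee $1/2$ of the prophet's value for XOS buyers [11], and $1-1/e$ for unit-demand buyers in random order [8]. Static thresholds for matroids are studied in [6, 13], and [13] shows that they cannot give a constant ratio in general.

Our benchmark is the optimum of edge-weighted online stochastic matching, whose unweighted form goes back to [10]. See [12] for the best competitive ratios. Approximation of the optimal online algorithm is studied in [2, 19], and its hardness in [19, 23].

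In revenue management, static prices become optimal as inventories grow [14]. Infrequent re-solving [5] and limited switching [22] give small losses when the number of resources is fixed and inventories are large. Static calendars give constant-factor guarantees [18]. To our knowledge, no earlier result gives $1-\varepsilon$ with a number of price changes that is independent of the market.

We use several known ideas:

- Approximation by piecewise constant policies is classical for controlled diffusions [16].
- Driving a jump process by unit-rate Poisson clocks is standard [9, Chapter 6].
- Inflating an offer by the inverse of a survival probability appears in [1], and quadratic drift bounds are standard in queueing theory.
- Choosing prices by a fixed point on sale probabilities appears in [8].
- The graph in Theorem 4 is the hat graph of [4].

## 3 Pricing with a Bounded Number of Windows

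In this section, we pass to continuous time, state the guarantee we prove there, and deduce Theorem 1 from it.

### 3.1 The Poisson Market

Buyers arrive as a Poisson process whose intensity per unit time is $\lambda=\nu\mathcal D$, for some $\nu>0$. An *offer* on a set $A$ of items is a family of measurable functions $a_j\ge0$, $j\in A$, with $\sum_j a_j\le1$. It gives item $j$ to a buyer of type $v$ with probability $a_j(v)$, so $j$ sells at *rate*
$$x_j(a)=\int a_j\,d\lambda .$$
At each time, an online algorithm chooses an offer on the unsold items, using the past and private randomness. It is *$R$-bounded* if every rate is always at most $R$.

We will evaluate algorithms with modified values $g_j(v)\in[0,v_j]$. An offer then earns the *flow* $\sum_j\int g_ja_j\,d\lambda$ per unit time. Let $V(g)$ be the supremum of the expected earnings over the time interval $[0,1]$. Let $V_R(g)$ be the same supremum over $R$-bounded algorithms, and write $V$ for $V(g)$ with the true values.

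Both suprema are approached by *Markov policies*, whose offer depends only on the time and the unsold set and is piecewise constant in time. This is standard. The finite system of Bellman equations
$$-\partial_t f(t,A)=\sup_a\sum_{j\in A}\Big(\int g_ja_j\,d\lambda-x_j(a)\big(f(t,A)-f(t,A\setminus\{j\})\big)\Big),\qquad f(1,\cdot)=0,$$
has a Lipschitz right-hand side. Its solution bounds every admissible algorithm by Dynkin's formula. Freezing near-maximizers on a fine grid loses arbitrarily little.

Our errors are measured against the linear relaxation
$$\Lambda=\sup\Big\{\sum_j\int v_ja_j\,d\lambda\;:\;a\text{ is an offer with }x_j(a)\le1\text{ for all }j\Big\}.$$
The expected time-average of any algorithm's offers is feasible, so $V\le\Lambda$. Conversely, fix a feasible offer and use it on each item until that item sells. This earns a fraction $(1-e^{-x_j})/x_j\ge1/2$ of the flow of item $j$. Hence
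$$V\le\Lambda\le2V.\tag{1}$$

For the rest of the proof of Theorem 1, fix $\varepsilon\in(0,1/40]$ and set
$$N=\Big\lceil\frac{\log(1/\varepsilon)}{\varepsilon}\Big\rceil,\qquad R=\frac{N^2}{\varepsilon^3},\qquad\eta=\frac{\varepsilon^2}{N},\qquad K=\Big\lceil\frac{N^4}{\varepsilon^6}\Big\rceil,\qquad\delta=\frac1K .\tag{2}$$

**Proposition 5.** *In the Poisson market there is a pricing policy with $K+1$ fixed time windows, of total length $1+\varepsilon$, whose expected welfare is at least $V-16\varepsilon\Lambda$. The policy may use private randomness and the types of past buyers.*

We prove the proposition in Section 5.

### 3.2 From Poisson Arrivals to $n$ Buyers

*Proof of Theorem 1.* Since $K=O(\varepsilon^{-10}\log^4(1/\varepsilon))$, it suffices to show $\mathrm{OPT}_{n,K+1}\ge(1-38\varepsilon)\mathrm{OPT}_n$ and then rescale $\varepsilon$. If $n\le K$, we use one window per buyer. Assume $n>K$.

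First, $\mathrm{OPT}_s/s$ is nonincreasing in $s$. Indeed, given an algorithm for $s'>s$ buyers, place the $s$ real buyers at uniformly random positions and simulate the others. The real buyers receive a fraction $s/s'$ of the expected welfare.

Take $\nu=(1-2\varepsilon)n$ and $s=\lfloor(1-3\varepsilon)n\rfloor$. By Chebyshev's inequality, fewer than $s$ buyers arrive by time $1$ with probability at most $1/(\varepsilon^2n)\le\varepsilon$. Types are independent of arrival times, so
$$V\ge(1-\varepsilon)\mathrm{OPT}_s\ge(1-5\varepsilon)\mathrm{OPT}_n .$$
By (1), the policy of Proposition 5 earns at least $(1-37\varepsilon)\mathrm{OPT}_n$.

The number $M$ of arrivals by time $1+\varepsilon$ is Poisson with mean at most $(1-\varepsilon)n$. Chebyshev's inequality gives
$$\mathbf E[M\mathbf 1_{M>n}]=\mathbf E[M]\,\mathbf P(M\ge n)\le\varepsilon n .$$
Given the arrival times, the policy is an online algorithm for $M$ i.i.d. buyers. When $M>n$, it therefore earns at most $(M/n)\mathrm{OPT}_n$. So the event $M>n$ contributes at most $\varepsilon\mathrm{OPT}_n$.

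It follows that some choice of arrival times has $M\le n$ and conditional welfare at least $(1-38\varepsilon)\mathrm{OPT}_n$. This choice fixes the window sizes. We append the remaining $n-M$ buyers to the last window, which cannot reduce welfare.

With fixed window sizes, the past affects the future only through the unsold set. Backward induction therefore gives a policy, at least as good, whose prices depend only on the window and that set. $\square$

## 4 Bounding the Rate of Sale

In this section, we show that bounded rates lose little. Write $W(g)=\int\max_jg_j\,d\lambda$.

**Lemma 6 (Bounded Rates).** *For every $g$,*
$$V_R(g)\ge(1-\varepsilon)V(g)-\frac{2W(g)}{\sqrt{\varepsilon R}} .$$

When a policy would sell an item at a high rate, we draw the sale privately and carry it out later. The buyers that the policy spends on such items are then free to serve the postponed sales. One fast sale uses only a small share of each type, so the backlog of every type stays small.

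*Proof.* Fix a Markov policy. Our algorithm keeps a set $A$, which evolves as the policy's unsold set, and a queue $Q$ of items that have left $A$ but are still unsold. Let $a$ be the policy's current offer on $A$, and let $x_j=x_j(a)$. Call $j\in A$ *slow* if $x_j\le R$, and *fast* otherwise.

- A slow item is offered according to $a_j$, and leaves $A$ when it sells.
- A fast item is not offered. We move it privately from $A$ to $Q$ at rate $x_j$. It then receives a *claim* $z_j$, a function of the type, with initial value $z_j^0=(1-\varepsilon)a_j/x_j\le1/R$.
- Put $\ell=\sum_{j\text{ fast}}a_j$ and $L=\sum_{j\in Q}z_j$. An item $j\in Q$ is offered according to
$$b_j=\frac{\ell\,z_j}{L+1/R},\qquad\text{at rate }r_j=\int b_j\,d\lambda .$$
Until it sells, its claim follows $\dot z_j=r_jz_j-b_j$. For $j\notin Q$ we set $z_j=b_j=0$.

**Feasibility.** The differential equation is locally Lipschitz in the supremum norm. Claims stay nonnegative because $b_j\le Rz_j$. The combined offer is valid because $\sum_jb_j\le\ell$.

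Let $h_j$ be the integral of $r_j$ since $j$ joined $Q$. Integrating the equation over types gives $\int z_j\,d\lambda=1-\varepsilon e^{h_j}$. Hence $r_j\le R$, and the algorithm is $R$-bounded. We also get
$$e^{h_j}\le1/\varepsilon,\qquad z_j\le z_j^0e^{h_j}.\tag{3}$$

**Earnings.** Slow items earn the same flow as under the policy. A sale erases the claim $z_j$ at rate $r_j$, which cancels the term $r_jz_j$ in expectation. Thus, for each type $v$, the claim at time $1$ satisfies
$$\mathbf E[z_j(v)]=\mathbf E\int_0^1\big((1-\varepsilon)a_j(v)\mathbf 1_{j\text{ fast}}-b_j(v)\big)\,dt.\tag{4}$$
Multiply by $g_j(v)$, integrate over types and sum over items. The queue earns at least $1-\varepsilon$ times the policy's expected earnings on fast items, minus $\int\max_jg_j(v)\,\mathbf E[L(v)]\,d\lambda$. Here $L$ is taken at time $1$. It remains to show that $\mathbf E[L(v)^2]\le4/(\varepsilon R)$.

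**Backlog.** Fix $v$. The drift of $L$, including the compensators of its jumps, is
$$(1-\varepsilon)\ell-\frac{\ell L}{L+1/R}\le\frac1{RL+1}.$$
Twice $L$ times this drift is at most $2/R$. By Dynkin's formula, $\mathbf E[L^2]$ at time $1$ is at most $2/R$ plus the expected sum of the squared jumps of $L$.

An item causes a jump of size $z_j^0$ when it joins $Q$, and a jump of size at most $z_j^0e^{h_j}$ when it sells. It sells when $h_j$ reaches a fresh unit exponential variable. By (3), its squared jumps have conditional expectation at most
$$(z_j^0)^2\Big(1+\int_0^{\log(1/\varepsilon)}e^{2h}e^{-h}\,dh\Big)=\frac{(z_j^0)^2}{\varepsilon}\le\frac{z_j^0}{\varepsilon R}.$$
The expected sum of $z_j^0$ over the items that join $Q$ is $(1-\varepsilon)\mathbf E\int_0^1\ell\,dt\le1$. Therefore $\mathbf E[L^2]\le2/R+1/(\varepsilon R)\le4/(\varepsilon R)$. $\square$

## 5 Simulating a Policy with Posted Prices

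In this section, we prove Proposition 5. We first modify the values so that each type and each item has a bounded stake. We then construct the prices for one window, and finally link the windows through the clocks.

### 5.1 Two Static Price Vectors

**Lemma 7.** *Fix $p^\circ\in\mathbb R_+^m$, an integer $\kappa\ge1$ and $\sigma>0$. There is $p\in\mathbb R_+^m$ with the following property. Let $C(v)$ consist of the $\kappa$ items with the largest surplus $v_j-p_j^\circ-p_j$, omitting any whose surplus is not positive. Then $\lambda(j\in C)\le\sigma$, with equality if $p_j>0$, and*
$$\sigma\sum_jp_j+\sum_j\int_{\{j\in C\}}(v_j-p_j^\circ-p_j)\,d\lambda\le\max\{\kappa,\sigma\}\,\Lambda .$$

*Proof.* The left side is a convex and coercive function of $p$. Let $p$ minimize it over $\mathbb R_+^m$. Since $\mathcal D$ is continuous, the partial derivative in $p_j$ is $\sigma-\lambda(j\in C)$, one-sided if $p_j=0$. This gives the first assertion.

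The left side therefore equals $\sum_j\int_{\{j\in C\}}(v_j-p_j^\circ)\,d\lambda$. The offer $a_j=\mathbf 1_{j\in C}/\max\{\kappa,\sigma\}$ is feasible for $\Lambda$, which gives the inequality. $\square$

**Floor prices.** Apply Lemma 7 with $(p^\circ,\kappa,\sigma)=(0,1,N)$, and call the result $\pi$. We never price item $j$ below $\pi_j$. Define the *net values* $\hat v_j=(v_j-\pi_j)^+$, and let $W=W(\hat v)$. The lemma gives
$$\sum_j\pi_j\le\Lambda,\qquad W\le N\Lambda.\tag{5}$$
Moreover, if $\pi_j>0$, buyers who prefer $j$ to every other option at prices $\pi$ arrive at rate $N$.

**Lists.** Apply Lemma 7 with $(p^\circ,\kappa,\sigma)=(\pi,N,\varepsilon)$, and call the result $q$. From now on, $C(v)$ denotes the resulting *list* of type $v$. With $e_j=\int_{\{j\in C\}}(\hat v_j-q_j)\,d\lambda$, we have
$$\lambda(j\in C)\le\varepsilon,\qquad\varepsilon\sum_jq_j+\sum_je_j\le N\Lambda.\tag{6}$$

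If $C(v)$ has $N$ items, let $u(v)$ be the smallest surplus $\hat v_j-q_j$ among them. Otherwise let $u(v)=0$. By (6), $U=\int u\,d\lambda$ is at most $\Lambda$. Define the *residual values*
$$w_j=(\hat v_j-u)^+ .$$
An item outside the list has surplus at most $u$, so
$$w_j\le q_j+(\hat v_j-q_j)\mathbf 1_{j\in C}.\tag{7}$$

Every sale satisfies $v_j\le\pi_j+u+w_j$, and hence
$$V\le\sum_j\pi_j+U+V(w).\tag{8}$$
Our policy collects these three terms separately. A final clearance collects the first, a reserve of items collects the second, and the simulation collects the third.

By (2) and (5), $2W(w)/\sqrt{\varepsilon R}\le2\varepsilon\Lambda$. Lemma 6 therefore provides an $R$-bounded Markov policy whose expected earnings $V'$, in residual values, satisfy
$$V(w)-4\varepsilon\Lambda\le V'\le\Lambda.\tag{9}$$
We call it the *virtual policy*.

### 5.2 Prices for a Single Window

Consider a window of length $\delta$ in which a set $B$ of unsold items is on sale, at prices $\pi_j+p_j$ with $p_j\ge0$. All other prices are infinite.

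A buyer's *first choice* is the item of $B$ with the largest positive surplus, whether or not it has sold during the window. A sale of any other item to him is a *substitute sale*. Let $d_j(p)$ be the arrival rate of buyers with first choice $j$. Let $s_j(p)$ be the probability that $j$ goes in a substitute sale. The *net welfare* is the welfare measured in net values.

Given target rates $y=(y_j)_{j\in B}$, let $F(y)$ be the supremum of the flow, in net values, over offers on $B$ with rates at most $y$.

**Lemma 8 (One Window).** *If $0<y_j\le R$ for all $j\in B$, there are prices with*
$$d_j\le y_j,\qquad s_j\le\eta\delta y_j\qquad(j\in B),$$
*whose expected net welfare is at least $\delta\,(F(y)-4\varepsilon\Lambda)$.*

*Proof.* Since $\mathcal D$ is continuous, the outcome of the window is almost surely locally constant in $p$. Thus
$$\psi_j(p)=\max\{d_j(p)-y_j,\ s_j(p)-\eta\delta y_j\}$$
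is continuous. For $P$ large enough, $\psi_j<0$ whenever $p_j=P$.

Apply Brouwer's theorem to the map that projects $p+\psi(p)$ onto $[0,P]^B$. At a fixed point, $\psi_j\le0$ for all $j$, with equality if $p_j>0$. This proves the two constraints. The set of such pairs $(y,p)$ is closed, so $p$ can be chosen measurably in $y$.

Each item sells with probability at most $\delta d_j+s_j\le\rho$, where $\rho=2R\delta$. Hence a buyer of any type finds his first choice sold with probability at most $\rho$. Let $G$ be the integral, with respect to $\lambda$, of the net value of the first choice. Then $G\le W$, and
$$\mathbf E[\text{net welfare}]\ge\delta(G-\rho W).\tag{10}$$
A buyer in a substitute sale pays at most $\max_j\hat v_j$ above the floor. The same probability bound therefore gives
$$\sum_jp_js_j\le\delta\rho W.\tag{11}$$

Splitting the flow of any offer into surplus and payments, we get
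$$F(y)\le\int\max_{j\in B}(\hat v_j-p_j)^+\,d\lambda+\sum_jp_jy_j=G+\sum_jp_j(y_j-d_j).$$
If $p_j(y_j-d_j)>0$, then $\psi_j=0$ forces $s_j=\eta\delta y_j$. By (11), the last sum is at most $\rho W/\eta$. With (10), the expected net welfare is at least $\delta(F(y)-2\rho W/\eta)$. Finally, (2) and (5) give $2\rho W/\eta\le4\varepsilon\Lambda$. $\square$

### 5.3 The Algorithm

Give each item $j$ a *clock*: an independent unit-rate Poisson process $\Pi_j$ on $[0,\infty)$, with first point $\xi_j$. The clocks drive the virtual policy as follows. Let $X_j(t)$ be the integral up to time $t$ of the rate at which it offers $j$. Item $j$ leaves the virtual unsold set $A(t)$ when $X_j(t)$ reaches $\xi_j$.

This produces the law of the virtual policy. We have $X_j(1)\le\xi_j$. Given the virtual history up to time $t$, the remainder $\xi_j-X_j(t)$ of each $j\in A(t)$ is a unit exponential.

Define
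$$H_j^i=X_j(i\delta)+R\delta,\qquad y_j^i=\frac{X_j(i\delta)-X_j((i-1)\delta)}{\delta}\le R .$$
The rates are at most $R$, so $X_j(i\delta)\le H_j^{i-1}$. Knowing each $\Pi_j$ on $[0,H_j^{i-1}]$ is thus enough to run the virtual policy up to time $i\delta$. The seller does not draw the clocks in advance. She generates them piece by piece from the real arrivals.

> **Algorithm 1**
>
> 1. Put each item in the *reserve* $J$ independently with probability $\varepsilon$. Draw each $\Pi_j$ privately on $[0,R\delta]$.
> 2. For $i=1,\dots,K$:
>    - (a) Run the virtual policy up to time $i\delta$, and compute $y^i$.
>    - (b) Let $B^i$ consist of the unsold items of $J$, with target rate $\varepsilon$, and the unsold items $j\notin J$ with $y_j^i>0$, with target rate $y_j^i$.
>    - (c) Post the prices of Lemma 8 for a window of length $\delta$.
>    - (d) Extend each $\Pi_j$ to $(H_j^{i-1},H_j^i]$, an interval of length $\delta y_j^i$. For $j\in B^i\setminus J$, take the arrival times of all buyers in the window with first choice $j$. Add a private Poisson process of rate $y_j^i-d_j$, and rescale time by $y_j^i$. For every other item, draw the new piece privately.
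> 3. Post the prices $\pi$ for a final window of length $\varepsilon$.

Each buyer has at most one first choice. So, given the entire past, the new pieces in step 2(d) are independent unit-rate Poisson processes, and their endpoints are determined by earlier pieces.

For the analysis, we may therefore draw the clocks in advance, independently of $J$. For $j\in B^i\setminus J$, we then generate the buyers with first choice $j$ by thinning the new piece of $\Pi_j$. This gives the same joint law, and it shows two facts:

- The virtual process has the correct law and is independent of $J$.
- Given the history through window $i$, the part of $\Pi_j$ beyond $H_j^i$ is a fresh Poisson process.

### 5.4 Analysis

Let $\bar a^i$ be the time-average of the virtual offers over $[(i-1)\delta,i\delta]$. Its rates are $y^i$. The virtual earnings of item $j$ in that interval are
$$\Phi_j^i=\delta\int w_j\bar a_j^i\,d\lambda,\qquad\text{so that}\qquad\sum_{i,j}\mathbf E[\Phi_j^i]=V'.$$
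By (7),
$$\Phi_j^i\le q_j\,\delta y_j^i+e_j\,\delta\,\mathbf 1_{j\in A((i-1)\delta)}.\tag{12}$$
Let $F^i$ be the value of $F$ at the targets of window $i$.

**Claim 1.** *For each $i$,*
$$\mathbf E[F^i]\ge\frac1\delta\,\mathbf E\sum_{j\in B^i\setminus J}\Phi_j^i+(1-3\varepsilon)U .$$

*Proof.* Consider the following offer. Give type $v$ each item $j\in B^i\setminus J$ with probability $\bar a_j^i(v)\mathbf 1_{w_j(v)>0}$. Such an item has net value $w_j+u$. With the remaining probability, give him an item of $C(v)\cap B^i\cap J$, if there is one. That item has net value at least $u$.

By (6), this offer respects the target rates. Hence
$$F^i\ge\frac1\delta\sum_{j\in B^i\setminus J}\Phi_j^i+\int u(v)\,\mathbf 1_{C(v)\cap B^i\cap J\ne\emptyset}\,d\lambda .$$

If $u(v)>0$, then $C(v)$ has $N$ items. It misses $J$ with probability $(1-\varepsilon)^N\le\varepsilon$. Given $J$, Lemma 8 shows that each reserve item sells during the first $K$ windows with probability at most $K\delta(1+\eta)\varepsilon\le2\varepsilon$. So the indicator has expectation at least $1-3\varepsilon$. $\square$

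**Claim 2.** *We have*
$$\mathbf E\sum_{i=1}^K\sum_{j\in B^i\setminus J}\Phi_j^i\ge V'-4\varepsilon\Lambda .$$

*Proof.* A positive term $\Phi_j^i$ has $y_j^i>0$. It can be missing from the sum for only three reasons.

*(i) The item is in the reserve.* Since $J$ is independent of the virtual process, these terms have expected total $\varepsilon V'\le\varepsilon\Lambda$.

*(ii) The item $j\notin J$ went to a first-choice buyer before window $i$.* That buyer created a point of $\Pi_j$, so
$$\xi_j\le H_j^{i-1}=X_j((i-1)\delta)+R\delta .$$
From the first window in which this inequality holds, $X_j$ grows by at most $R\delta$. The first term of (12) therefore sums to at most $q_jR\delta$ over these windows.

For each $i$, the probability that $j\in A((i-1)\delta)$ and the inequality holds is at most $R\delta$, because the remainder is exponential. The second term of (12) thus has expected total at most $e_jR\delta$.

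*(iii) The item $j\notin J$ went in a substitute sale before window $i$.* By Lemma 8, the probability of a substitute sale of $j$ in the first $K$ windows is at most
$$\eta\,\mathbf E\sum_i\delta y_j^i=\eta\,\mathbf E[X_j(1)]\le\eta .$$
Suppose it happens in window $i'$, and condition on the history through that window. The conditional mean of $\xi_j$ is at most $H_j^{i'}+1$. So $X_j(1)-X_j(i'\delta)$ has conditional mean at most $R\delta+1\le2$. By (12), the missing terms have expected total at most $\eta(2q_j+e_j)$.

We have $R\delta\le\eta$ by (2). Summing over items and using (6), cases (ii) and (iii) together cost at most
$$3\eta\sum_j(q_j+e_j)\le\frac{3\eta N\Lambda}{\varepsilon}=3\varepsilon\Lambda .\qquad\square$$

*Proof of Proposition 5.* All prices are at least $\pi$. The welfare is therefore the sum of $\pi_j$ over the sold items, plus the net welfare.

Suppose $\pi_j>0$ and $j$ is still unsold when the final window begins. Buyers who prefer $j$ to every other option arrive at rate $N$, so $j$ remains unsold with probability at most $e^{-\varepsilon N}\le\varepsilon$. By (5), the floor prices contribute at least $\sum_j\pi_j-\varepsilon\Lambda$ in expectation.

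The net welfare of the final window is nonnegative. By Lemma 8 and the two claims, the first $K$ windows have expected net welfare at least
$$(V'-4\varepsilon\Lambda)+(1-3\varepsilon)U-4\varepsilon\Lambda\ \ge\ V(w)+U-15\varepsilon\Lambda ,$$
where we used (9) and $U\le\Lambda$. Adding the two parts and applying (8) gives $V-16\varepsilon\Lambda$. $\square$

## 6 Limits of Limited Flexibility

Both constructions in this section use two kinds of buyers. A *light* type has value $1$ and probability $1/n$. A *heavy* type has value $h/\zeta$ and probability $\zeta/n$. All other buyers have value zero, and positive values are slightly perturbed to make $\mathcal D$ continuous.

For fixed $k$, let $1/n$, $\zeta$ and the perturbation tend to zero. Each light type then arrives as a rate-one Poisson process on $[0,1]$. A price affects it only through an acceptance probability $\alpha\in[0,1]$.

A heavy buyer appears with probability at most $\zeta$, so in the limit heavy buyers do not affect the light sales. They contribute at most $h$ per unit of time during which they can be served, and an online algorithm can collect exactly this amount. The errors vanish uniformly over policies, so we work in the limit.

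### 6.1 Two Items

*Proof of Theorem 3.* Each item has a light type that wants only that item. The heavy type wants either item, and $h=4$.

Let $f_1(t)$ and $f_2(t)$ be the optimal continuation values with one and two items, and let $\Delta=f_2-f_1$. They vanish at $t=1$ and satisfy
$$-f_1'=4+(1-f_1)^+,\qquad-f_2'=4+2(1-\Delta)^+ .$$
Thus $\Delta\le1-e^{-2}$ and $f_2(0)\le6$. Also $f_1(t)\ge2$ for $t\le1/2$.

By Dynkin's formula, a policy's loss is the expected integral of its nonnegative gap in the Bellman equation. For $t\le1/2$, this gap is at least $e^{-2}(2-\alpha_1-\alpha_2)$ when both items remain. It is at least $\alpha_j$ when only item $j$ remains.

Consider a window whose part inside $[0,1/2]$ has length $\theta>0$. Both items are unsold at its start with probability at least $1/e$. Condition on this event, and look a time $t\le\theta$ into the window. Both items remain with probability at least $1/e$. Only item $2$ remains with probability at least $\alpha_1t/e$, and symmetrically for item $1$. The conditional loss in the window is therefore at least
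$$e^{-3}(2-\alpha_1-\alpha_2)\theta+e^{-1}\alpha_1\alpha_2\theta^2\ \ge\ e^{-3}\theta^2\big(1+(1-\alpha_1)(1-\alpha_2)\big)\ \ge\ e^{-3}\theta^2 .$$
There are at most $k$ such lengths, and they sum to $1/2$. The total loss is at least $e^{-4}/(4k)$. $\square$

### 6.2 Graphic Matroids

*Proof of Theorem 4.* Take two terminals and $r$ middle vertices. Join each middle vertex to both terminals, and give each of these $2r$ edges a light type. The heavy type wants a further edge between the terminals, and $h=r$.

An algorithm that sells only the first edge requested at each middle vertex never connects the terminals through light edges. It earns $(2-e^{-2})r\ge1.86r$.

Now fix a $k$-dynamic policy. Let $\tau$ be the time at which light edges connect the terminals, with $\tau=1$ if they never do. The heavy type contributes at most $r\,\mathbf E[\tau]$. At most one middle vertex can receive two edges, so the light welfare is at most one plus the number of non-isolated middle vertices.

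Let $\alpha_i,\alpha_i'$ be the current acceptance probabilities at middle vertex $i$. While isolated, it receives an edge at rate $\alpha_i+\alpha_i'\le1+\alpha_i\alpha_i'$. Let $S(t)$ be the sum of $\alpha_i\alpha_i'$ over the isolated middle vertices, and let $I(t)$ be their number. Then $\frac{d}{dt}\mathbf E[I]\ge-\mathbf E[I]-\mathbf E[S]$. Hence the expected light welfare is at most
$$1+(1-1/e)\,r+\mathbf E\int_0^1S(t)\,dt .$$

The time after $\tau$ adds at most $r\,\mathbf E[1-\tau]$ to the last term. Consider a window that starts before $\tau$, and let $S_0\le r$ be the value of $S$ at its start. Within time $t$ of the start, both edges at an isolated vertex $i$ meet a willing buyer with probability at least $\alpha_i\alpha_i't^2/4$. These events are independent, and each forces the terminals to be connected. So the part of the window before $\tau$ adds at most
$$S_0\int_0^\infty e^{-S_0t^2/4}\,dt\le2\sqrt r .$$
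The total welfare is at most $1+(2-1/e)r+2k\sqrt r$. For $1\le k\le\sqrt r/100$, this is at most $1.66r$, which is less than $0.9\cdot1.86r$. $\square$

## 7 Final Remarks

We showed that, for i.i.d. unit-demand buyers, the number of price changes needed for near-optimal welfare depends only on the accuracy. The optimal policy may react to every sale, but almost all of its value survives when the seller looks at her stock only a constant number of times.

The exponent remains open. Our bounds place the required number of price vectors between $\Omega(1/\varepsilon)$ and $O(\varepsilon^{-10}\log^4(1/\varepsilon))$, and we have not tried to optimize the upper bound. Our result concerns flexibility and not running time: the dynamic program that finds the prices has exponentially many states. It would also be interesting to know whether a similar theorem holds for revenue, for bundles of bounded size, or for non-identical buyers in random order.

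## Appendix A. Missing Proof of Corollary 2

We use the theorem of Babai and Moran [3]: a public-coin interactive proof with a constant number of rounds can be converted to one with two messages. Such protocols define the class AM, which lies in the second level of the polynomial hierarchy.

Let $\mu=\mathbf E[\max_jv_j]$. Since $\mu\le\mathrm{OPT}_n\le n\mu$, we can answer directly unless $\mu\le T\le n\mu$. For each buyer, draw independent uniform noise in $[0,\varepsilon\mu/(20m)]$ for every item, and add it to his positive values. Choose $k$, depending only on $\varepsilon$, so that Theorem 1 gives the factor $1-\varepsilon/20$.

Consider the following game. Merlin announces the window sizes. In each of $k$ rounds he posts prices, and Arthur publicly samples the buyers of that window and their noise.

For each buyer, compute the expected unperturbed value of his purchase. This expectation is over his type, with the noise, prices and unsold set held fixed. The *score* is the sum of these quantities. It is computable in polynomial time and lies in $[0,n\mu]$.

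The mean score is the welfare of an online algorithm, so it is at most $\mathrm{OPT}_n$. The noise changes welfare by at most $\varepsilon\mu/20$. By Theorem 1, Merlin can therefore achieve a mean score of $(1-\varepsilon/10)\mathrm{OPT}_n$.

Prices can be capped just above the largest value, and the noise has bounded density. Rounding the prices, the noise and the sampling probabilities to polynomially many bits thus changes the score with probability at most $\varepsilon/(10n)$. This moves the mean by at most $\varepsilon T/10$. Merlin's best mean score is then at least $(1-\varepsilon/5)T$ on yes-instances, and at most $(1-9\varepsilon/10)T$ on no-instances.

Arthur plays $O(n^2/\varepsilon^2)$ copies in parallel and accepts if the average score is at least $(1-\varepsilon/2)T$. Completeness follows from Hoeffding's inequality.

For soundness, fix $\theta>0$. The copies use independent coins, so backward induction shows that Merlin's largest value of $\mathbf E\prod e^{\theta\cdot\text{score}}$ is the product of his largest values in the single copies. Hoeffding's lemma bounds each factor, and the same tail bound follows. The protocol has a constant number of rounds, so the problem is in AM. $\square$
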